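# Pairing gap of a dipolar Bose bilayer beyond the dimer regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two parallel layers of perpendicularly polarized dipolar bosons have a pairing gap that survives the thermodynamic limit. For interlayer distance $h$, total density $n$, mass $m$ and dipole moment $d$, each excess particle in one layer costs at least $\Delta_*=(d^2/h^3)e^{-C_0(1+h\sqrt n)}$, provided that $\Delta_*\ge\hbar^2/mh^2$. Here $C_0$ is an absolute constant. At any fixed density and small $h$, this establishes the pairing gap seen in Monte Carlo simulations. The gap does not require isolated dimers. At high density it persists when the layers are arbitrarily many interparticle spacings apart and the dimer binding energy is negligible compared with the chemical potential. No crystalline or superfluid order is assumed. An upper bound shows that the exponential dependence on $h\sqrt n$ cannot be removed.

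## I. INTRODUCTION

Dipoles polarized perpendicularly to two parallel planes repel within each plane and attract across the planes at short distance. The repulsion prevents collapse, so the bilayer is a natural setting for the pairing of bosons in continuous space.

Most of what is known about this pairing comes from simulations. Macia *et al.* [1] found a transition from an atomic to a pair superfluid as the interlayer distance $h$ decreases. In the paired phase the energy is linear in the population imbalance, with a slope $\Delta$ that defines the gap. They compared the transition points with the line on which half the dimer binding energy $E_b$ equals the chemical potential $\mu$. Astrakharchik, Zillich, Mazzanti and Boronat [2] computed the spin response at one density and two values of $h$. At the smaller value they found a threshold $2\Delta\approx E_b$. Other studies have treated finite temperature [3], crystalline phases [4,5] and self-bound liquids [6].

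Proving such a gap is difficult, because it is a difference of extensive energies in a system with gapless density excitations. On a lattice, Grover [7] recently obtained a volume-independent spin gap for the strongly attractive Hubbard model. He used a space-time Peierls argument related to that of Aizenman *et al.* [8]. There, breaking a pair costs an on-site energy that dominates the hopping. The bilayer has no such term when $h\sqrt n\gg1$: each dipole attracts many partners, and the in-plane repulsion is the largest energy.

In this work we prove a gap for the continuum bilayer in a region that includes both tightly bound dimers and layers with $h\sqrt n\gg1$. The main new step is a local energy inequality, obtained by combining Lieb's spin-reflection positivity [9] with the monotonicity of the Wigner–Yanase skew information [10–12]. A Peierls argument then converts it into a gap.

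Section II presents the model and the two tools. Section III proves the lower and upper bounds on the gap, and Sec. IV discusses their scope.

## II. METHOD

We set $\hbar=m=d=1$, so that lengths are measured in $r_0=md^2/\hbar^2$. Layers $A$ and $B$ contain $N_A$ and $N_B$ bosons on a square torus of side $L$. Particle $i$ has in-plane position $\mathbf r_i$ and spin $\sigma_i=+1$ in $A$ or $-1$ in $B$. The Hamiltonian is

$$
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j,\ \sigma_i=\sigma_j}v(r_{ij})+\sum_{i<j,\ \sigma_i\ne\sigma_j}V(r_{ij}),\tag{1}
$$

$$
v(r)=\frac1{r^3},\qquad V(r)=\frac{r^2-2h^2}{(r^2+h^2)^{5/2}} .
$$

All potentials are summed over periodic images. We write $E(N_A,N_B)$ for the ground-state energy and

$$
\bar E=\tfrac12\,[E(N_A,N_A)+E(N_B,N_B)].
$$

The ground state of distinguishable particles is unique and positive, hence symmetric. We may therefore ignore Bose symmetry in trial states. The letters $c,C$ denote positive absolute constants that may change from line to line.

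The Fourier transform of $V$ is $\hat V(q)=-2\pi q\,e^{-qh}\le0$. We also need the representation

$$
w(r)\equiv v(r)+V(r)=\frac2{\sqrt\pi}\int_0^\infty dt\,\sqrt t\,e^{-tr^2}\left[1+(1-2h^2t)e^{-h^2t}\right].\tag{2}
$$

The bracket lies between $1/2$ and $2$, so $w\ge v/2$ and $V\le v$.

In proving the lower bound we replace $v$ by $\min(v,v_{\max})$ with $v_{\max}$ large. The ground state is then strictly positive and twice differentiable, and $w\ge\frac12\min(r^{-3},v_{\max})$. No constant depends on $v_{\max}$. The cutoff is removed at the end by monotone convergence of quadratic forms.

### A. Reduction to a single layer

Let $K$ be the periodization of $-V$, and put $H'=H+\frac12K(0)(N_A+N_B)$, with ground-state energies $E'$. This shift cancels in $H-\bar E$. We have

$$
H'=H_w^A+H_w^B+\frac12\sum_{i,j}\sigma_i\sigma_jK(\mathbf r_i-\mathbf r_j)
=H_w^A+H_w^B+\sum_\alpha\sigma(g_\alpha)^2 .\tag{3}
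$$

Here $H_w$ describes one layer with pair potential $w$, and $\sigma(f)=\sum_i\sigma_if(\mathbf r_i)$. The $g_\alpha$ are any real functions with $\sum_\alpha g_\alpha(\mathbf r)g_\alpha(\mathbf r')=\frac12K(\mathbf r-\mathbf r')$. They exist because $K$ is a continuous positive semidefinite kernel.

For one layer let $\rho(f)=\sum_if(\mathbf r_i)$. For a positive trace-class operator $\gamma$ on $k$ particles, define

$$
I(\gamma,f)=\big\|[\rho(f),\sqrt\gamma\,]\big\|_{\rm HS}^2,\qquad
\mathcal F(\gamma)=2\,{\rm tr}\,\gamma H_w+\sum_\alpha I(\gamma,g_\alpha).
$$

Up to a factor of two, $I$ is the skew information [10]. The first lemma is a form of Lieb's argument [9].

**Lemma 1.** *We have $\mathcal F(\gamma)\ge E'(k,k)\,{\rm tr}\,\gamma$. If $\gamma_A,\gamma_B$ are the reduced density matrices of the two layers in a real normalized state $\Psi$, then for real bounded $f$*

$$
\langle\sigma(f)^2\rangle_\Psi\ge\tfrac12[I(\gamma_A,f)+I(\gamma_B,f)].\tag{4}
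$$

*In particular, $\langle H'\rangle_\Psi\ge\frac12[\mathcal F(\gamma_A)+\mathcal F(\gamma_B)]$ and $H\ge\bar E$.*

*Proof.* Regard the integral kernel of $\sqrt\gamma$ as a wave function of $k+k$ particles. Its squared norm is ${\rm tr}\,\gamma$. The operator $\sigma(f)$ acts on it as the commutator with $\rho(f)$, so its energy is $\mathcal F(\gamma)$.

For (4), take a real Schmidt decomposition $\Psi=\sum_\alpha\eta_\alpha\psi^A_\alpha\psi^B_\alpha$ with $\eta_\alpha\ge0$. Let $f^A_{\alpha\beta}$ and $f^B_{\alpha\beta}$ be the matrix elements of $\rho(f)$ in the two families. The left side minus the right side equals $\sum_{\alpha\beta}\eta_\alpha\eta_\beta(f^A_{\alpha\beta}-f^B_{\alpha\beta})^2\ge0$. ∎

The next lemma lets us modify a layer without raising the interlayer term. Part (i) is known from the theory of asymmetry measures [12].

**Lemma 2.** *(i) $I(\gamma,f)$ does not increase under a completely positive trace-preserving map that commutes with conjugation by $e^{it\rho(f)}$. If the output is a direct sum, $I$ is summed over its blocks.*

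*(ii) Let ${\rm tr}\,\gamma=1$ and $U=\exp[i\sum_z\theta_z\rho(f_z)]$, where the finitely many $\theta_z$ are independent centered Gaussians of variance $s$. The average $\tilde\gamma$ of $U\gamma U^\dagger$ satisfies $I(\tilde\gamma,f_z)\le1/(4s)$ for every $z$.*

*Proof.* The affinity $\mathcal A(\gamma,\gamma')={\rm tr}\sqrt\gamma\sqrt{\gamma'}$ does not decrease when the same completely positive trace-preserving map is applied to both arguments [11]. Moreover,

$$
\mathcal A\big(\gamma,e^{it\rho(f)}\gamma e^{-it\rho(f)}\big)={\rm tr}\,\gamma-\tfrac12t^2I(\gamma,f)+O(t^3).
$$

This gives (i). For (ii), conjugating $\tilde\gamma$ by $e^{it\rho(f_z)}$ shifts the mean of $\theta_z$ by $t$. The shifted and unshifted Gaussian distributions have affinity $e^{-t^2/(8s)}$. Apply monotonicity to the map from distributions of $\theta$ to averaged states, and compare the terms of order $t^2$. ∎

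### B. Ground-state diffusion

Let $\Psi_0$ be the ground state of the sector $(N_A,N_B)$, with energy $E$. Let $\mathbf R_t$ be the diffusion with generator $\frac12\nabla^2+\nabla\ln\Psi_0\cdot\nabla$, started from $\Psi_0^2$. It is stationary and reversible, with continuous paths. Gradients without a particle index refer to the full configuration space.

Divide time into intervals $T_j=[(j-1)\tau,j\tau]$, $j=1,\dots,J$. For bounded functions $W_j$, the Feynman–Kac formula gives

$$
\mathbb E\,e^{\sum_j\int_{T_j}W_j(\mathbf R_t)dt}
=\Big\langle\Psi_0,\prod_je^{-\tau(H-E-W_j)}\Psi_0\Big\rangle
\le e^{\tau\sum_j[E-\inf{\rm spec}(H-W_j)]}.\tag{5}
$$

Rapid changes of configuration can be bounded without any knowledge of $\Psi_0$.

**Lemma 3.** *Take $\nu$ Lipschitz functions with gradients bounded by $\Lambda$, each assigned to one interval $T_j$. Suppose that functions assigned to the same interval have orthogonal gradients almost everywhere. The probability that every function varies by at least $1$ during its interval is at most $2^{\nu+2}e^{-\nu/(32\Lambda^2\tau)}$.*

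*Proof.* We use the Lyons–Zheng decomposition [13]. An increment of $\Xi(\mathbf R_t)$ is half the difference of the increments of two continuous martingales, one for the process and one for its time reversal. In either direction, the covariation of the martingales for $\Xi$ and $\Xi'$ is $\int\nabla\Xi\cdot\nabla\Xi'\,dt$.

If $\Xi$ varies by $1$, one of its martingales moves by $\pm1/2$ from its initial value in that interval. Some $\nu'\ge\nu/4$ of the functions share the same time direction and sign. There are at most $4\cdot2^\nu$ choices of direction, sign and subset.

For a fixed choice, stop each signed increment when it reaches $1/2$ and add them. The sum reaches $\nu'/2$, while its quadratic variation is at most $\nu'\Lambda^2\tau$. The exponential martingale inequality bounds the probability by $e^{-\nu'/(8\Lambda^2\tau)}$. ∎

## III. RESULTS

The main result holds uniformly in the size of the system.

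**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $N_A+N_B\le nL^2$, $L\ge10h$, and*

$$
h\le e^{-C_0(1+h\sqrt n)}.\tag{6}
$$

*Then*

$$
E(N_A,N_B)\ge\tfrac12[E(N_A,N_A)+E(N_B,N_B)]+\Delta_*|N_A-N_B|,\tag{7}
$$

*where $\Delta_*=h^{-3}e^{-C_0(1+h\sqrt n)}$.*

We first derive a static bound on the energy of imperfectly paired particles, and then follow these particles in imaginary time. Throughout, $\ell=\min(h,n^{-1/2})\le1$. The function $\chi(t)$ equals $1$ for $t\le1/2$, vanishes for $t\ge1$, and is linear in between.

**Cost of adding a particle.** In any sector with at most $2nL^2$ particles, adding one particle raises $E'$ by at most $C_1\ell^{-3}$, with $C_1$ absolute.

To see this, let $g(\mathbf r;\mathbf R)=1-\chi(4\min_i|\mathbf r-\mathbf r_i|/\ell)$. It vanishes within $\ell/8$ of every particle. It equals $1$ outside an area of at most $2nL^2\pi\ell^2/16<L^2/2$. Multiply the ground state by $\tilde g=g/(\int g^2d\mathbf r)^{1/2}$.

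Since $\int\tilde g^2d\mathbf r=1$ for every $\mathbf R$, the kinetic cross term vanishes. The added kinetic energy is $\frac12\int|\nabla\tilde g|^2d\mathbf r\le C\ell^{-2}$. Because $v,V\le r^{-3}$, the added potential energy is at most $4n\int_{r\ge\ell/8}r^{-3}d\mathbf r\le C\ell^{-3}$. Finally, $K(0)/2\le h^{-3}\le\ell^{-3}$.

We now fix $a=c_1\ell$, with an absolute $c_1\le1$ such that

$$
2C_1\ell^{-3}\le\frac1{32a^3}.\tag{8}
$$

**Defects and test functions.** Let $d_i$ be the distance from particle $i$ to its nearest neighbor in its own layer. Let $d_i'$ be the distance to the nearest particle in the other layer. Call $i$ *crowded* if $d_i<a$, and a *defect* if it is crowded or $d_i'>a/16$.

Put $\varphi(\mathbf r)=(1+|\mathbf r|/a)^{-4}$. Uncrowded particles in one layer are at least $a$ apart, so for every point $z$

$$
\sum_{i\ \rm uncrowded}\varphi(\mathbf r_i-z)\le C.\tag{9}
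$$

Fix a real radial Schwartz function $F$ with $F(0)=1$ and Fourier support in $1\le q\le2$. Let $f_z$ be the periodization of $F(Q(\mathbf r-z))$, where $Q=M/a$. For $|\mathbf r-z|\ge a/32$ we have $|f_z(\mathbf r)|\le CM^{-4}\varphi(\mathbf r-z)$, with $C$ independent of $M$.

By (9), we can fix an absolute $M$ so large that the uncrowded particles at distance at least $a/32$ from $z$ contribute at most $1/4$ to $|\sigma(f_z)|$. We also require $f_z(z)\ge7/8$.

Next choose a square grid $\Gamma$ on the torus with spacing $b\in[c_2a/2,c_2a]$. The absolute constant $c_2$ is small enough that $b\le a/32$, $2Q<\pi/b$, and $f_z\ge3/4$ within distance $b$ of $z$. For $z\in\Gamma$, let $D_z$ be the number of defects within distance $a$ of $z$.

**Lemma 4.** *Let $\lambda=c_3a^{-3}e^{-2Mh/a}$, with a suitable absolute $c_3>0$. If $\lambda a^2$ exceeds an absolute constant, then for every $S\subset\Gamma$*

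$$
H-\bar E\ge\lambda\sum_{z\in S}\left(D_z-\tfrac18\right).\tag{10}
$$

The error term is proportional to $|S|$ and does not involve the volume.

*Proof.* The case $S=\emptyset$ is in Lemma 1. Otherwise let $S'$ consist of the grid points within $2a$ of $S$, so that $|S'|\le C|S|$. Define

$$
u(\mathbf r)=\sum_{z\in S}\varphi(\mathbf r-z),\qquad
X=\sum_{i\ \rm crowded}u(\mathbf r_i),\qquad
Y=\sum_{z\in S'}\sigma(f_z)^2 .
$$

We have $u\le u_0$ for an absolute $u_0$, and $|\nabla u|\le4u/a$. By (9), $\sum_iu(\mathbf r_i)\le X+C|S|$. Since all operators involved are real, it suffices to test inequalities on a real state $\Psi$.

*Step 1: $X$ and $Y$ detect every defect.* Crowded particles contribute at most $16X$ to $\sum_{z\in S}D_z$.

Suppose that an uncrowded defect lies within $a$ of $z\in S$, and let $z'\in S'$ be the grid point nearest to it. All other particles are at least $a/16$ from the defect, hence at least $a/32$ from $z'$. Therefore

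$$
|\sigma(f_{z'})|\ge\tfrac34-\tfrac14-C\sum_{i\ \rm crowded}\varphi(\mathbf r_i-z).
$$

This implies $1\le16\,\sigma(f_{z'})^2+C\sum_{i\ \rm crowded}\varphi(\mathbf r_i-z)$. The number of uncrowded particles within $a$ of $z$ is bounded, and so is the number of $z$ that can use a given $z'$. Summing gives

$$
\sum_{z\in S}D_z\le C(X+Y).\tag{11}
$$

*Step 2: removing crowded particles controls $X$.* Let $\gamma$ be $\gamma_A$ or $\gamma_B$, acting on $k$ particles. Remove each particle independently with probability $\sin^2\vartheta_i$, where

$$
\vartheta_i=\sqrt{u(\mathbf r_i)/u_0}\ \chi\big(d_i/(2a)\big)\in[0,1].
$$

Explicitly, for $\Omega\subset\{1,\dots,k\}$ set

$$
p_\Omega=\prod_{i\in\Omega}\sin^2\vartheta_i\prod_{i\notin\Omega}\cos^2\vartheta_i,\qquad
\gamma_\Omega={\rm tr}_\Omega\big(\sqrt{p_\Omega}\,\gamma\sqrt{p_\Omega}\big).
$$

The map $\gamma\mapsto\bigoplus_\Omega\gamma_\Omega$ satisfies Lemma 2(i) for every $f$. Indeed, $e^{it\rho(f)}$ commutes with $p_\Omega$, and its factor on the removed particles drops out of the partial trace. The terms $I(\gamma,g_\alpha)$ therefore do not increase.

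By the IMS localization formula [14], the kinetic energy increases by at most the expectation of

$$
\tfrac12\sum_\Omega|\nabla\sqrt{p_\Omega}|^2=\tfrac12\sum_i|\nabla\vartheta_i|^2 .
$$

Here we have discarded the nonnegative kinetic energy of the removed particles.

Every removed particle has a neighbor within $2a$, with interaction $w\ge1/(16a^3)$. Each such pair is counted at most twice, and $w\ge0$. The potential energy thus falls by at least $|\Omega|/(32a^3)$.

Let $\mathcal N={\rm tr}\,\gamma\sum_i\sin^2\vartheta_i$ be the mean number removed. Lemma 1 and the cost of adding particles give

$$
E'(k,k)-2C_1\ell^{-3}\mathcal N\le\sum_\Omega\mathcal F(\gamma_\Omega)
\le\mathcal F(\gamma)+{\rm tr}\,\gamma\sum_i|\nabla\vartheta_i|^2-\frac{\mathcal N}{16a^3}.
$$

Now $|\nabla\vartheta_i|^2\le Ca^{-2}u(\mathbf r_i)$ for all $i$, and $\sin^2\vartheta_i\ge u(\mathbf r_i)/(2u_0)$ for crowded $i$. Use (8), average over the two layers, and apply Lemma 1 again:

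$$
H-\bar E\ge ca^{-3}X-Ca^{-2}(X+|S|).\tag{12}
$$

*Step 3: random phases control $Y$.* Let $\sigma$ be any real signed measure on the torus, with Fourier coefficients $\sigma_{\mathbf q}$. Since $2Q<\pi/b$, Parseval's identity on the grid gives

$$
\sum_{z\in\Gamma}\sigma(f_z)^2\le\frac{C}{b^2Q^4L^2}\sum_{Q\le q\le2Q}|\sigma_{\mathbf q}|^2 .
$$

The quadratic form of $\frac12K$ is $\pi L^{-2}\sum_{\mathbf q}qe^{-qh}|\sigma_{\mathbf q}|^2$. Hence

$$
\tfrac12K(\mathbf r-\mathbf r')-\lambda_0\sum_{z\in S'}f_z(\mathbf r)f_z(\mathbf r')
$$

is positive semidefinite for $\lambda_0=ca^{-3}e^{-2Qh}$. We take this $c$ no larger than the one in (12). The decomposition (3) can then be chosen as

$$
H'=H_w^A+H_w^B+\lambda_0Y+\sum_\alpha\sigma(g'_\alpha)^2 .
$$

Apply the random phases of Lemma 2(ii), with $z\in S'$, to $\gamma=\gamma_A$ or $\gamma_B$. The potential energy in $H_w$ is unchanged. The kinetic energy rises by $\frac s2\sum_{z\in S'}{\rm tr}\,\gamma\rho(|\nabla f_z|^2)$. Both parts of Lemma 2 now give

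$$
E'(k,k)\le\mathcal F(\tilde\gamma)\le2\,{\rm tr}\,\gamma H_w+\sum_\alpha I(\gamma,g'_\alpha)+\frac{\lambda_0|S'|}{4s}+s\sum_{z\in S'}{\rm tr}\,\gamma\rho(|\nabla f_z|^2).
$$

Average over the layers and apply (4) to each $g_\alpha'$. Since $\sum_{z\in S'}|\nabla f_z|^2\le Ca^{-2}u$, we obtain

$$
H-\bar E\ge\lambda_0Y-\frac{C\lambda_0}s|S|-Csa^{-2}(X+|S|).\tag{13}
$$

Finally choose $s=(\lambda_0a^2)^{1/2}\ge1$ and add (12) and (13):

$$
2(H-\bar E)\ge\lambda_0\Big[X+Y-\frac Cs(X+|S|)\Big].
$$

For large $s$, Eq. (11) turns this into (10), with $\lambda$ a fixed multiple of $\lambda_0$. ∎

**Proof of Theorem 1.** We have $a\le h$ and $h/a\le(1+h\sqrt n)/c_1$. For an absolute $C_2$, therefore,

$$
\lambda/4\ge h^{-3}e^{-C_2(1+h\sqrt n)},\qquad
\lambda a^2\ge h^{-1}e^{-C_2(1+h\sqrt n)} .
$$

If $C_0\ge C_2$, condition (6) gives $\lambda a^2\ge e^{C_0-C_2}$, which we can make as large as needed. Put $P=|N_A-N_B|$ and $\delta=E(N_A,N_B)-\bar E$. It remains to show that $\delta\ge\lambda P/4$ for $P\ge1$.

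*Pairs.* Define

$$
\xi_i=\min\Big\{1,\ \max\Big(0,\ 2-\frac{2d_i}a,\ \frac{16d_i'}a-1\Big)\Big\},\qquad
\Xi_z=\max_i\ \xi_i\,\chi\big(|\mathbf r_i-z|/a\big).
$$

The defects are exactly the particles with $\xi_i>0$, so $\Xi_z>0$ implies $D_z\ge1$. Also, $\xi_i<1$ means that $d_i>a/2$ and $d'_i<a/8$.

The function $\Xi_z$ is a maximum of functions with Lipschitz constant $C/a$, so $|\nabla\Xi_z|\le C/a$ for any particle number. It depends only on particles within $2a$ of $z$. Thus $\nabla\Xi_z\cdot\nabla\Xi_{z'}=0$ when $|z-z'|>4a$.

Call two particles a *pair* if they have opposite spins, are less than $a/8$ apart, and both have $\xi<1$. This is an open condition, and each particle belongs to at most one pair.

An unpaired particle either has $\xi=1$, or lies within $a/8$ of an opposite-spin particle with $\xi=1$. Distinct unpaired particles with $\xi<1$ cannot share that neighbor. Consequently, at most $2D_z$ unpaired particles lie within $b$ of $z$, and $\Xi_z=1$ if there is at least one.

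*Spin conservation.* Run the diffusion of Sec. II B in the sector $(N_A,N_B)$. Call a cell $(z,j)$ *bad* if an unpaired particle comes within $b$ of $z\in\Gamma$ during $T_j$. Two cells are adjacent if $|z-z'|\le a$ and $|j-j'|\le1$. Each cell has at most $\zeta$ neighbors, with $\zeta$ absolute.

Let $\mathcal S$ be the union of the connected components of bad cells that meet $j=1$. The cells marked by one unpaired particle at one time are mutually adjacent, so all or none of them lie in $\mathcal S$. We say that the particle is in $\mathcal S$ in the first case.

We claim that the unpaired particles in $\mathcal S$ have total spin $N_A-N_B$ at all times. This holds at $t=0$, when all unpaired particles are in $\mathcal S$.

Fix $t_0$ and take $t$ close to it. All pairs present at $t_0$ persist at $t$. A particle unpaired at both times marks equal or adjacent cells, so its membership in $\mathcal S$ is unchanged. The remaining particles unpaired at $t_0$ have paired with one another. Two such partners mark equal or adjacent cells at $t_0$, and their spins cancel. The total spin is therefore locally constant in time, which proves the claim.

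It follows that $\mathcal S$ meets every time interval, so $|\mathcal S|\ge J$. It also follows that

$$
\mathcal W(\mathcal S)\equiv\sum_{(z,j)\in\mathcal S}\int_{T_j}D_z(\mathbf R_t)\,dt\ \ge\ \tfrac12PJ\tau .\tag{14}
$$

*Probability of a given set.* Fix a deterministic set $\mathcal S_0$ of $\nu$ cells. Equations (5) and (10) give

$$
\mathbb E\,e^{\lambda\mathcal W(\mathcal S_0)}\le e^{\delta J\tau+\lambda\tau\nu/8}.\tag{15}
$$

Call a bad cell *slow* if $\Xi_z>0$ throughout $T_j$, and *fast* otherwise. In a fast cell, $\Xi_z$ takes both values $0$ and $1$.

Suppose that $\mathcal S=\mathcal S_0$ and at least half of its cells are slow. Then $\mathcal W\ge\tau\nu/2$. Averaging this with (14) gives $\mathcal W\ge(\tau\nu+PJ\tau)/4$. By (15), this event has probability at most

$$
e^{(\delta-\lambda P/4)J\tau}\,e^{-\lambda\tau\nu/8}.
$$

Suppose instead that at least half are fast. We can select at least $c\nu$ fast cells such that any two in the same interval are more than $4a$ apart. There are at most $2^\nu$ selections. Lemma 3 then bounds the probability by $4^{\nu+1}e^{-c\nu a^2/\tau}$.

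Choose $\tau$ to be a fixed multiple of $a^2$, small enough that $4e^{-ca^2/\tau}\le2^{-\zeta-1}$. Then choose $C_0$ large enough that Lemma 4 applies and $e^{-\lambda\tau/8}\le2^{-\zeta-1}$.

*Summation.* There are at most $2^{|\Gamma|+\zeta\nu}$ possible sets $\mathcal S$ of size $\nu$. Indeed, exploring $\mathcal S$ in a fixed order from $j=1$ requires at most $|\Gamma|+\zeta\nu$ yes-or-no questions. Summing over these sets,

$$
1\le2^{|\Gamma|}\sum_{\nu\ge J}2^{-\nu}\left[e^{(\delta-\lambda P/4)J\tau}+4\right].
$$

If $\delta<\lambda P/4$, the right side tends to zero as $J\to\infty$ at fixed $L$. This is impossible, so $\delta\ge\lambda P/4$. ∎

**Relation to the simulated gap.** Let $k$ minimize $E(k,k)-2\mu k$ for some chemical potential $\mu$, and assume (6) with $n=(2k+1)/L^2$. Then $E(k+j,k+j)+E(k-j,k-j)\ge2E(k,k)$, and Theorem 1 gives

$$
E(k+1,k)-2E(k,k)+E(k,k-1)\ge2\Delta_*,\tag{16}
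$$

$$
E(k+j,k-j)-E(k,k)\ge2|j|\Delta_* .\tag{17}
$$

The left side of (16) is the staggering that defines $2\Delta$ in Ref. [2]. By (17), any probe that transfers a particle between the layers has no spectral weight below $2\Delta_*$.

As usual for stable interactions with integrable tails, $E/L^2$ converges to a convex energy density $e(n_A,n_B)$ [15]. The gap as defined in Ref. [1] is

$$
\Delta=\lim_{x\downarrow0}\frac{e(\frac n2+x,\frac n2-x)-e(\frac n2,\frac n2)}{2x}.\tag{18}
$$

Theorem 1 and convexity along $n_A=n_B$ imply $\Delta\ge\Delta_*$ whenever (6) holds.

At any fixed density, (6) holds for small enough $h$. Then $\Delta\ge c/h^3$, which is at least a fixed fraction of $E_b$, since $E_b\le2/h^3$.

At large density, (6) holds in the whole range

$$
h\sqrt n\le c\ln n .\tag{19}
$$

The chemical potential of an isolated layer is then of order $n^{3/2}$. At the upper end of (19), $E_b/\mu$ is therefore $O((\ln n)^{-3})$. The gapped region extends to arbitrarily small $E_b/\mu$, and the line $E_b/2=\mu$ does not bound it at high density.

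**Upper bound.** We finally show that the gap must decrease exponentially in the range (19). Here, and only here, we use the universal optimality of the triangular lattice, proved in the recent preprint [16]. We need the following case. For a nonnegative pair potential that is completely monotone in $r^2$, no periodic planar configuration has lower energy per particle than the triangular lattice of the same density.

**Theorem 2.** *For $n\ge1$ and $h\sqrt n\ge1$,*

$$
\Delta\le Cn^{3/2}\left(e^{-Gh/2}+n^{-1/8}\right),\qquad G=2\pi\,3^{-1/4}\sqrt n .\tag{20}
$$

*Proof.* Write $\epsilon_\triangle n_1^{5/2}$ for the classical energy density of a triangular lattice of density $n_1$ with potential $v$.

By (2), $w$ is completely monotone in $r^2$. Drop the kinetic energy and the last term of (3), apply Ref. [16] to each layer, and undo the shift of $H$. Self-image terms vanish as $L\to\infty$. If $\mathbb T$ is the triangular lattice of density $n/2$, this gives

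$$
e(\tfrac n2,\tfrac n2)\ge2\epsilon_\triangle(\tfrac n2)^{5/2}+\frac n2\sum_{\mathbf x\in\mathbb T}V(\mathbf x).
$$

By Poisson summation, the last term is $(n/2)^2\sum_{\mathbf q}\hat V(q)$, summed over the reciprocal lattice. We have $\hat V(0)=0$, and the shortest nonzero reciprocal vector has length $G$. For $h\sqrt n\ge1$ the term is therefore at least $-Cn^{5/2}e^{-Gh}$.

For the imbalanced system, take a product of single-layer ground states. Their densities are uniform, so their interlayer energy vanishes. Hence $e(n_A,n_B)\le e(n_A,0)+e(0,n_B)$.

For one layer of density $n_1\ge1/4$, place radial wave packets of radius $n_1^{-5/8}/10$ on a triangular lattice. The first-order change in potential energy vanishes by symmetry. The second-order change and the kinetic energy are both $O(n_1^{5/4})$ per particle. Thus $e(n_1,0)\le\epsilon_\triangle n_1^{5/2}+Cn_1^{9/4}$.

Combining the bounds, for $0<x\le n/4$,

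$$
e(\tfrac n2+x,\tfrac n2-x)-e(\tfrac n2,\tfrac n2)\le C\sqrt n\,x^2+Cn^{5/2}\left(e^{-Gh}+n^{-1/4}\right).
$$

By convexity, the quotient in (18) at any such $x$ bounds $\Delta$ from above. Choosing $x=\frac n8(e^{-Gh}+n^{-1/4})^{1/2}$ gives (20). ∎

For large $n$ and $1\le h\sqrt n\le c\ln n$, with $c$ small enough, the two theorems combine to

$$
c\,n^{3/2}e^{-Ch\sqrt n}\le\Delta\le C\,n^{3/2}e^{-\pi3^{-1/4}h\sqrt n}.\tag{21}
$$

## IV. CONCLUSIONS

We have proved that the dipolar Bose bilayer has a pairing gap, uniformly in its size, throughout the region (6). This establishes the odd-even staggering and the linear cost of imbalance found in Refs. [1,2], at every density and sufficiently small $h$. It also extends the gap to layers that are arbitrarily many interparticle spacings apart. There the gap is a collective effect, exponentially smaller than the dimer binding energy, and Eq. (21) determines its dependence on $h\sqrt n$ up to the constant in the exponent.

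The proof does not distinguish liquid from solid. Simulations suggest that the low-density part of the region is a pair superfluid and the high-density part is crystalline [1,4]. The same inequality covers both.

The results have two limitations. First, we have not evaluated $C_0$, and the proof should not be expected to reach the point $nr_0^2=1$, $h=0.2r_0$ simulated in Ref. [2]. Second, the bounds concern excitations that change $N_A-N_B$. They do not locate the threshold of the antisymmetric density response at fixed populations, and they do not prove that the atomic phase is gapless.
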